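\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The sample complexity of high-dimensional convexity testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{sample-based convexity tester} sees independent standard Gaussian points in $\R^n$, labeled by membership in an unknown set, and must tell convex sets from sets that are $\eps$-far from convex. For small constant $\eps$, Chen, Freilich, Servedio and Sun placed the number of samples needed between $2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt n\log n)}$ for two-sided error, and between $2^{\Omega(n)}$ and $2^{O(n\log n)}$ for one-sided error.

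We close both gaps: the answers are $2^{\Theta(\sqrt n)}$ and $2^{\Theta(n\log n)}$. For smaller $\eps$, the one-sided complexity is $(n/\eps)^{\Theta(n)}$, and for $\eps\ge n^{-1/2}$ the two-sided complexity has exponent $\sqrt n/\eps$ up to a factor $O(\log^3(1/\eps))$. The main ingredient is a proof that convex sets have Gaussian metric entropy $2^{O(\sqrt n)}$ at every constant scale.
\end{abstract}

\section{Introduction}

Many results on learning and testing high-dimensional objects rest on approximation by low-degree polynomials. Under the standard Gaussian measure $\gamma$ on $\R^n$, a convex set is close to a polynomial of degree $O(\sqrt n)$ \cite{KOS08}, and so it is approximately described by $2^{O(\sqrt n\log n)}$ coefficients. The known hard examples, however, are random polytopes with only $2^{\Theta(\sqrt n)}$ facets.

This discrepancy is visible in the bounds of Chen, Freilich, Servedio and Sun \cite{CFSS17} for testing convexity from random samples. In this paper we show that the polynomial description is wasteful, and we determine the exponent of the sample complexity for both one-sided and two-sided testers.

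\subsection{Our results}

A set $S\subseteq\R^n$ is \emph{$\eps$-far from convex} if $\gamma(S\triangle K)\ge\eps$ for every convex $K$. A \emph{sample-based $\eps$-tester} receives independent pairs $(x,S(x))$ with $x\sim\gamma$. With probability at least $2/3$ it must accept if $S$ is convex and reject if $S$ is $\eps$-far from convex. It is \emph{one-sided} if it rejects only when no convex set is consistent with its samples. Throughout, $n$ is sufficiently large, $0<\eps\le1/2$, and $c,C,\eps_0$ are positive absolute constants.

\begin{theorem}[One-sided lower bound]\label{thm:1slb}
For $\eps\le\eps_0$, every one-sided sample-based $\eps$-tester uses at least $(c\sqrt n/\eps)^{(n-1)/3}$ samples.
\end{theorem}

\begin{theorem}[One-sided upper bound]\label{thm:1sub}
Some one-sided sample-based $\eps$-tester uses at most $\big(C\sqrt{n+\ln(1/\eps)}/\eps\big)^{n/2+1}$ samples.
\end{theorem}

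\begin{theorem}[Two-sided lower bound]\label{thm:2slb}
For $\eps\le\eps_0$, every sample-based $\eps$-tester uses at least $\frac12\big(1+\frac{c}{\eps\sqrt n}\big)^{(n-1)/4}$ samples. This is $2^{\Omega(\sqrt n/\eps)}$ when $\eps\ge n^{-1/2}$.
\end{theorem}

\begin{theorem}[Two-sided upper bound]\label{thm:2sub}
Some sample-based $\eps$-tester uses at most $2^{O((\sqrt n/\eps)\log^3(1/\eps))}$ samples.
\end{theorem}

Theorem~\ref{thm:2sub} is the main result. Table~\ref{tab} compares the four bounds with earlier ones. We do not remove the factor $\log^3(1/\eps)$, nor determine the leading constant in the one-sided exponent. All results concern the number of samples; we make no claim about running time.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
Model & Earlier bound & This paper & Reference\\ \hline\hline
One-sided, lower & $2^{\Omega(n)}$ \cite{CFSS17} & $(c\sqrt n/\eps)^{(n-1)/3}$ & Theorem~\ref{thm:1slb}\\ \hline
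One-sided, upper & $O((6n/\eps)^n)$ \cite{HY22} & $(C\sqrt n/\eps)^{n/2+1}$ & Theorem~\ref{thm:1sub}\\ \hline\hline
Two-sided, lower & $2^{\Omega(\sqrt n)}$ \cite{CFSS17} & $2^{\Omega(\sqrt n/\eps)}$ & Theorem~\ref{thm:2slb}\\ \hline
Two-sided, upper & $2^{O(\sqrt n\log(n)/\eps^2)}$ \cite{CFSS17} & $2^{O((\sqrt n/\eps)\log^3(1/\eps))}$ & Theorem~\ref{thm:2sub}\\ \hline
\end{tabular}
\caption{Numbers of samples, for $n^{-1/2}\le\eps\le\eps_0$.}\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Convexity testing.}
The closest work is \cite{CFSS17}. Harms and Yoshida \cite{HY22} gave a one-sided tester for arbitrary product distributions, and Black, Blais and Harms \cite{BBH24} studied the ternary cube. For testers with membership queries, the first lower bounds are due to \cite{CDNSW25}. The best upper bound recorded there is the sample-based one, so Theorem~\ref{thm:2sub} improves it as well.

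\paragraph{Learning and approximating convex sets.}
Klivans, O'Donnell and Servedio \cite{KOS08} proved that learning convex sets takes between $2^{\Omega(\sqrt n)}$ and $n^{O(\sqrt n/\eps^2)}$ samples. Pesenti, Slot and Wiedmer \cite{PSW26} obtained $n^{\tilde O(\sqrt n/\eps^2)}$ for agnostic learning. Approximation by polytopes is studied in \cite{DNS24}. The sparsification theorems of \cite{DNOS26,Nad26} use Gaussian width as a dimension-free measure of complexity, and our ``narrow'' functions follow that viewpoint.

\subsection{Our techniques}

\paragraph{Lower bounds.}
For Theorem~\ref{thm:1slb} we use a piece of a hyperboloid, for which every witness of non-convexity contains three nearby points. Theorem~\ref{thm:2slb} follows the plan of \cite{CFSS17}, comparing a random convex set with independent labels. As in \cite{KOS08,CDNSW25}, the convex set is a ball with random caps removed, a variant of Nazarov's construction \cite{Naz03}.

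\paragraph{Structural result.}
We smooth a convex set with noise of variance $1/T$, where $T\approx\sqrt n$, and show that the result has a description of length $e^{O(T)}$. The proof is a recursion that halves $T$ and keeps the dimension polynomial in $T$.

The first step writes a Gaussian point as $(x+y)/\sqrt2$. This gives a function of two variables whose rows and columns are instances with parameter $T/2$. A \emph{product lemma} shows that logarithms of description lengths add. It is stated for the area under the error curve and loses no constant factor, so errors do not build up over the $\log T$ levels. The second step is a \emph{lifting lemma}, which passes to a random subspace of dimension $\mathrm{poly}(T)$ at a polynomial cost. Polynomial approximation supplies the base case, where the dimension is a constant. This is why no $\log n$ appears.

Several ingredients have precedents. A halving recursion is used in \cite{KKLMS20} to bound Fourier entropy, and random grids are used to control classes on product spaces in \cite{HMS26}. We also use an energy increment in the style of \cite{FK99}, Maurey's empirical method, and the idea of Klartag and Regev \cite{KR11} that hypercontractivity makes random subspaces good samplers.

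\paragraph{Upper bounds.}
The two-sided tester compares the sample with each member of a small cover. The one-sided tester looks for a negative point in the convex hull of the positive points. We analyze it with the polytope approximation theorem of Nasz\'odi, Nazarov and Ryabogin \cite{NNR20}.

\section{Preliminaries and Notation}

\paragraph{Notation.}
We write $\gamma$ for the standard Gaussian measure and $Z$ for a standard Gaussian vector, in any dimension. The functions $\varphi$ and $\Phi$ are the Gaussian density and distribution function. The Euclidean norm is $|\cdot|$, the $L^2$ norm is $\|\cdot\|$, and $U_\rho f(x)=\E f(\rho x+\sqrt{1-\rho^2}Z)$. An \emph{$\eps$-cover} is a family of convex sets such that each convex $K$ has $\gamma(K\triangle K')\le\eps$ for some member $K'$. For convex $K$ and $s>0$, let
\[
g_{K,s}(x)=\Pr[x+\sqrt sZ\in K].
\]

\paragraph{Probability.}
We use the following standard facts.
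\begin{enumerate}
\item[(G1)] If $K$ is convex and $0<\gamma(K)<1$, then $g_{K,s}=\Phi(-F)$ with $F$ smooth, convex \cite{Ehr83} and $s^{-1/2}$-Lipschitz (by the Neyman--Pearson lemma). If $\gamma(K)\in\{0,1\}$ then $g_{K,s}$ is constant; we omit this trivial case below.
\item[(G2)] Under $\gamma$ conditioned on a convex set, $\mathrm{Var}(f)\le\E|\nabla f|^2$ \cite{BL76}.
\item[(G3)] If $Z,Z'$ are $r$-correlated then $\Pr[Z,Z'\in B]\le\gamma(B)^{2/(1+|r|)}$. A polynomial $q$ of degree $j$ has $\|q\|_{L^p}\le p^{j/2}\|q\|$ for $p\ge2$ \cite{OD14}.
\item[(G4)] Every $\delta$-separated subset of $Y\subset\R^N$ has at most $\exp(Cw^2/\delta^2)$ points, where $w=\E\sup_{y\in Y}\ip yZ$ is the Gaussian width of $Y$ (Sudakov's inequality \cite{LT91}).
\end{enumerate}

\section{A structural result: small covers for convex sets}\label{sec:structural}

\begin{theorem}\label{thm:cover}
For $n^{-1/2}\le\eps\le1/2$, the convex subsets of $\R^n$ have an $\eps$-cover $\calC$ with
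\[
\ln|\calC|\le\exp\Big(O\Big(\frac{\sqrt n}{\eps}\ln^3\frac1\eps\Big)\Big).
\]
\end{theorem}

\subsection{Setup}

For a random $[0,1]$-valued function $g$ on Gaussian space and $\ell\ge0$, define
\[
d_g(\ell)=\inf\Big\{\E\min_{h\in\calC}\|g-h\|^2:\ \ln|\calC|\le e^\ell\Big\}.
\]
The \emph{codebook} $\calC$ is a finite set of functions, which may depend on the law of $g$. By clipping we may take its members, the \emph{codewords}, to be $[0,1]$-valued. The function $d_g$ is non-increasing and at most $1$.

For a random convex set $K$, let $\beta_K(\lambda)=\Pr_{K,Z}[\sqrt\lambda Z\in K]$. We call $K$ \emph{$T$-regular} if $|\beta_K'(\lambda)|\le T$ for all $\lambda\ge1/2$. In $\R^n$ we have $\beta_K'(\lambda)=\E[(|Z|^2-n)1_K(\sqrt\lambda Z)]/(2\lambda)$, so every random convex subset of $\R^n$ is $\sqrt{2n}$-regular.

A function $h:\R^m\to[0,1]$ is \emph{$L$-narrow} if there is a seminorm $\nu_h$ with
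\[
\E\nu_h(Z)\le L\quad\text{and}\quad|h(x)-h(y)|\le\nu_h(x-y)\ \text{ for all }x,y.
\]
The $L$-narrow functions form a convex subset of $L^2(\gamma)$, which is closed by the Arzel\`a--Ascoli theorem.

The next four lemmas are proved in Appendix~\ref{ap}. In the last three, $K$ is a random convex subset of $\R^N$ and $g=g_{K,1/T}$.

\begin{lemma}\label{lem:sep}
Let $n^{-1/2}\le\eps\le1/2$ and $1/s\ge C\sqrt n\ln(1/\eps)/\eps$. If $K,K'\subseteq\R^n$ are closed convex sets with $\gamma(K\triangle K')\ge\eps$, then $\|g_{K,s}-g_{K',s}\|^2\ge c\eps^3$.
\end{lemma}

\begin{lemma}\label{lem:low}
If $T\ge2$ and $N\le(2T)^{6000}$, then $d_g(\ell)\le C\exp(-c\ell/(T\ln T))$.
\end{lemma}

\begin{lemma}\label{lem:narrow}
If $T$ is large and $K$ is $T$-regular, then the expected squared distance from $g$ to the $T^{27}$-narrow functions is $O(T^{-4})$.
\end{lemma}

\begin{lemma}\label{lem:stable}
If $T\ge1$, $K$ is $T$-regular, $r\in[3/4,2]$ and $sT\in[1/2,2]$, then
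\[
\E|g_{K,s}(rZ)-g(Z)|\le CT\,(|r-1|+|s-1/T|).
\]
\end{lemma}

The two main tools are proved in Sections~\ref{sec:product} and~\ref{sec:lift}.

\begin{lemma}[Product lemma]\label{lem:product}
Let $f:\R^N\times\R^N\to[0,1]$ be a random function such that $f(\cdot,Z)$ and $f(Z,\cdot)$ both have the law of a random function $g$. For $a\ge0$, every sufficiently large integer $R$, and $b=R^7$,
\[
\int_{2a+b}^{2a+Rb}d_f(\ell)\,d\ell\le2\int_a^\infty d_g(\ell)\,d\ell+O(b).
\]
\end{lemma}

\begin{lemma}[Lifting lemma]\label{lem:lift}
Let $L$ be a sufficiently large integer, $m\ge L^{200}$, and $\rho=L/\sqrt{1+L^2}$. Let $\calC$ be a set of $L$-narrow functions on $\R^m$ with $\ln|\calC|\le e^\ell$. Let $\omega$ be any random parameter, $G$ an $N\times m$ standard Gaussian matrix, and $\theta$ uniform on $S^{m-1}$, all independent. Given a measurable choice $c_{\omega,G}\in\calC$, define a random function on $\R^N$ by
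\[
v(z)=\E\big[c_{\omega,G}(\sqrt m\,\theta)\,\big|\,\omega,\ G\theta=z\big].
\]
Then $d_{U_\rho v}\big(\ell+\ln(2NL^6)\big)=O(1/L)$.
\end{lemma}

In both lemmas, the thresholds and implied constants are absolute.

\subsection{Proof of Theorem~\ref{thm:cover}}

We first specialize the lifting lemma to convex sets.

\begin{lemma}\label{lem:restrict}
Let $T$ be a large integer, $L=T^{27}$ and $m=T^{6000}$. Let $K\subseteq\R^N$ be a random convex set with $|\beta_K'|\le T$ on $(0,\infty)$. Then there is a $T$-regular random convex set $K'\subseteq\R^m$ such that $g=g_{K,1/T}$ and $g'=g_{K',1/T}$ satisfy
\[
d_g\big(\ell+\ln(2NL^6)\big)\le d_{g'}(\ell)+O(T^{-2})\quad\text{for all }\ell\ge0.
\]
\end{lemma}

\begin{proof}
Let $K'=\{x:Gx/\sqrt m\in K\}$. Then $\beta_{K'}(\lambda)=\E\beta_K(\lambda|Z|^2/m)$ with $Z\in\R^m$, so $K'$ is $T$-regular.

Take a codebook for $g'$ with $\ln|\calC|\le e^\ell$ and mean squared error $\delta^2$. Replace each codeword by its projection onto the $L$-narrow functions, and let $c=c_{K,G}$ be the new codeword nearest to $g'$. Projection is non-expansive, so Lemma~\ref{lem:narrow} gives $(\E\|g'-c\|^2)^{1/2}\le\delta+O(T^{-2})$. For Gaussian $x\in\R^m$ and $\theta=x/|x|$, narrowness gives $\E|c(x)-c(\sqrt m\theta)|=O(L/\sqrt m)$. Put $\bar g(z)=\E[g'(x)\mid K,\,G\theta=z]$, and define $v$ as in Lemma~\ref{lem:lift} with $\omega=K$. By Jensen's inequality,
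\[
(\E\|\bar g-v\|^2)^{1/2}\le\delta+O(T^{-2}).
\]
Next split the noise $Z$ in the definition of $g'$ as $Z_\theta\theta+Z_\perp$. Since $GZ_\perp$ is independent of $G\theta$,
\[
\bar g(z)=\E_{r,s}\,g_{K,s}(rz),\qquad r=\frac{|x|+Z_\theta/\sqrt T}{\sqrt m},\quad s=\frac{|Z_\perp|^2}{mT}.
\]
Both $r-1$ and $sT-1$ have second moment $O(1/m)$. So Lemma~\ref{lem:stable} and Chebyshev's inequality give $\E\|g-\bar g\|^2=O(T/\sqrt m)$. Also $\|g-U_\rho g\|^2\le(1-\rho)\E|\nabla g|^2\le T/L^2$. Hence $(\E\|g-U_\rho v\|^2)^{1/2}\le\delta+O(T^{-2})$. Now use the codebook for $U_\rho v$ from Lemma~\ref{lem:lift}.
\end{proof}

\begin{proposition}\label{prop}
Let $T\ge2$ be a power of two and $0<\delta\le1/2$. If $K$ is a $T$-regular random convex set in dimension at most $T^{6000}$ and $g=g_{K,1/T}$, then $d_g(CT\ln^2(1/\delta))\le\delta$.
\end{proposition}

\begin{proof}
Say that $(a,X)$ is \emph{valid for $T$} if $\int_a^\infty d_g\le X$ for every such $K$. For large $T$ we show that
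\begin{equation}\label{eq:rec}
(a,X)\text{ valid for }T\ \Longrightarrow\ \big(2a+O(T^{0.91}),\ 2X+O(T^{0.91})\big)\text{ valid for }2T.
\end{equation}
Let $K$ be $2T$-regular in dimension $N\le(2T)^{6000}$. Put $g=g_{K,1/(2T)}$ and $f(x,y)=g((x+y)/\sqrt2)$. Conditioning codewords on $x+y$ shows that $d_g\le d_f$. A random row or column of $f$ has the law of $g_1=g_{K_1,1/T}$, where $K_1=\sqrt2K-Z$. Since $\beta_{K_1}(\lambda)=\beta_K((1+\lambda)/2)$, Lemma~\ref{lem:restrict} applies to $K_1$. Using it for $\ell\le T^{1.04}$, and Lemma~\ref{lem:low} for larger $\ell$, we get
\[
\int_{a'}^\infty d_{g_1}\le X+2,\qquad a'=a+O(\ln T).
\]
Apply Lemma~\ref{lem:product} with $R=\lceil T^{0.13}\rceil$, so that $b=O(T^{0.91})$ and $Rb\ge T^{1.04}$. By Lemma~\ref{lem:low}, $\int_{Rb}^\infty d_g\le1$. Therefore $\int_{2a'+b}^\infty d_g\le2X+O(b)$, which proves \eqref{eq:rec}.

Let $t$ be the least power of two above $(C/\delta)^{12}$. For $T\le t$ the proposition follows from Lemma~\ref{lem:low}. The same lemma shows that $(Ct\ln^2t,1)$ is valid for $t$. For $T>t$, iterating \eqref{eq:rec} and summing a geometric series gives a valid pair with
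\[
a/T=O(\ln^2t),\qquad X/T=O(t^{-0.09})\le\delta.
\]
By monotonicity, $d_g(a+T)\le X/T\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\mathcal P$ be a finite family of closed convex sets at pairwise distance at least $\eps$, and let $K$ be uniform on $\mathcal P$. Let $T$ be the least power of two above $C\sqrt n\ln(1/\eps)/\eps$. Then $K$ is $T$-regular and $n\le T^{6000}$. Apply Proposition~\ref{prop} with $\delta=c\eps^3/10$, where $c$ is from Lemma~\ref{lem:sep}. By Markov's inequality, there is a codebook $\calC$ with $\ln|\calC|\le\exp(O(T\ln^2(1/\eps)))$ such that at least half of the functions $g_{K,1/T}$ have squared distance less than $c\eps^3/4$ from a codeword. By Lemma~\ref{lem:sep} no codeword serves two of them, so $|\mathcal P|\le2|\calC|$. A maximal such family is an $\eps$-cover.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:product}}\label{sec:product}

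The idea is to split each row into nearly orthogonal pieces of increasing cost. A cheap piece can be recovered from few columns, so for it we can afford accurate descriptions of those columns.

For $0\le i<R$ let $\delta_i=d_g(a+ib)+1/R$, and choose a codebook $\calC_i$ for $g$ with $\ln|\calC_i|\le e^{a+ib}$ and error at most $\delta_i$. Let $f_i(\cdot,y)$ be the member of $\calC_i$ nearest to the column $f(\cdot,y)$, and put $f_i=0$ for $i<0$. Let $\calA_j$ be the convex hull of $\pm\calC_0\cup\dots\cup\pm\calC_j$.

We work one row at a time. Thus $w\in\{f,f_0,\dots,f_{R-1}\}$ stands for the vector $w(x,\cdot)\in L^2(\gamma)$, and $\E$ averages over $f$ and $x$.

\paragraph{Step 1: nearly orthogonal pieces.}
For $\lambda>0$ let $p$ be the point of $\lambda\calA_j$ nearest to $w$, and let $r=w-p$. By optimality and symmetry, $\sigma:=\ip rp=\max_{q\in\lambda\calA_j}|\ip rq|$. Every $q\in\frac\lambda2\calA_j$ satisfies $\|w-q\|^2\ge\|r\|^2+2\ip r{p-q}\ge\|r\|^2+\sigma$. Hence
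\[
\sigma\le\dist(w,\tfrac\lambda2\calA_j)^2-\dist(w,\lambda\calA_j)^2.
\]
This telescopes over $\lambda=2^h$ with $jR^5<h\le(j+1)R^5$. So one of these radii, $\lambda_j$, gives $\E\sum_w\sigma\le(R+1)/R^5$. The sets $\calK_j=\lambda_j\calA_j$ are deterministic and increasing, and $\calC_j\subseteq\calK_j$.

Write $p_{j,w},r_{j,w},\sigma_{j,w}$ for the quantities belonging to $\calK_j$. Let $\tau=\sum_{j,w}\sigma_{j,w}$, so that $\E\tau\le2R^{-3}$. With $r_{-1,w}=w$ and $r_{R,w}=0$, define
\[
e_{j,w}=r_{j-1,w}-r_{j,w}\quad(0\le j\le R),\qquad\text{so that }w=\sum_je_{j,w}.
\]
For the zero function all these vectors are zero. If $j'<j$, then $e_{j',w'}=p_{j',w'}-p_{j'-1,w'}$ is a difference of two points of $\calK_{j-1}$, where $p_{-1,w'}=0$. Therefore
\begin{equation}\label{eq:orth}
|\ip{e_{j,w}}{e_{j',w'}}|\le4\tau\qquad(j\ne j').
\end{equation}

\paragraph{Step 2: the approximations.}
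For $0\le k<R$ let $v_k=\sum_{j\le k}e_{j,f_{k-j}}$. By \eqref{eq:orth},
\[
\sum_k\|f-v_k\|^2\le\sum_k\sum_{j=0}^R\|e_{j,f}-e_{j,f_{k-j}}\|^2+O(R^3\tau).
\]
Group the terms with $j\le k$ according to $i=k-j$. By \eqref{eq:orth} they total at most $\sum_i\|f-f_i\|^2+O(R^3\tau)$. The terms with $j>k$ total at most $\sum_k\|r_{k,f}\|^2+O(R^3\tau)$, because $r_{k,f}=\sum_{j>k}e_{j,f}$. The hypothesis on columns gives $\E\|f-f_i\|^2\le\delta_i$, and the hypothesis on rows gives $\E\|r_{k,f}\|^2\le\delta_k$. Thus
\begin{equation}\label{eq:sum}
\sum_k\E\|f-v_k\|^2\le2\sum_kd_g(a+kb)+O(1).
\end{equation}

\paragraph{Step 3: encoding.}
Draw independent Gaussian points $y_1,y_2,\dots$ and let $M_j=\lceil e^{a+jb+b/2}\rceil$. The point $p_{j,f_i}$ minimizes $\|q\|^2-2\ip{f_i}q$ over $\calK_j$. Let $\tilde p_{j,f_i}$ be the minimizer after $\ip{f_i}q$ is replaced by $M_j^{-1}\sum_{t\le M_j}f_i(x,y_t)q(y_t)$. Let $\Delta$ be the largest error of this estimate over $q\in\calK_j$. It is attained at $\lambda_j$ times a codeword, so Hoeffding's maximal inequality gives
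\[
\E\Delta\le2^{R^6}\sqrt{(e^{a+jb}+\ln2R)/M_j}\le R^{-10}.
\]
By strong convexity, $\|\tilde p_{j,f_i}-p_{j,f_i}\|^2\le4\Delta$.

Now $v_k$ is a signed sum of at most $2R$ points $p_{j,f_i}$ with $i+j\le k$. Replacing each by $\tilde p_{j,f_i}$ gives $\tilde v_k$ with $\E\|\tilde v_k-v_k\|^2\le16R^{-8}$. Since
\[
\|f-\tilde v_k\|^2\le(1+1/R)\|f-v_k\|^2+(1+R)\|\tilde v_k-v_k\|^2,
\]
the bound \eqref{eq:sum} also holds for the $\tilde v_k$. Fix points $y_t$ for which it holds.

As a function of $(x,y)$, $\tilde v_k$ is determined by the codewords $f_i(\cdot,y_t)$ with $i\le k$ and $t\le M_{k-i}$. The logarithm of the number of possibilities is at most $\sum_{i\le k}M_{k-i}e^{a+ib}\le e^{2a+(k+1)b}$. Hence
\[
\sum_{k<R}d_f(2a+(k+1)b)\le2\sum_{k<R}d_g(a+kb)+O(1).
\]
Multiplying by $b$ and using monotonicity proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:lift}}\label{sec:lift}

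Set $p=L^{19}$, $k=L^{70}$, $M=NL^6$ and $\sigma=\sqrt{1-\rho^2}$, so that $\rho/\sigma=L$. Let $u=U_\rho v$ and $q_x(a)=v(\rho x+\sigma a)$. Then
\begin{equation}\label{eq:grad}
u(x)=\E q_x(Z),\quad\nabla u(x)=L\E[Zq_x(Z)],\quad\nabla^2u(x)=L^2\E[(ZZ^\top-I)q_x(Z)].
\end{equation}
By Bessel's inequality, $|\nabla u|\le L$ and $\nabla^2u$ has Frobenius norm at most $2L^2$.

We show that $\nabla u$ is usually close to a short list of vectors, and that such a list can be read off from a random $k$-dimensional subspace. The list and the values of $u$ on a second subspace then determine $u$ approximately.

\paragraph{Symmetrization.}
Fix $\omega$ and suppress it. Let $a_1,\dots,a_m$ be the columns of $G$, and let $G_k$ consist of the first $k$. For a uniformly random orthogonal matrix $O$, put
\[
h_G(\theta)=\E_O\,c_{GO}(\sqrt m\,O^\top\theta),\qquad\nu_G(\theta)=\E_O\,\nu_{c_{GO}}(\sqrt m\,O^\top\theta).
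\]
Both are \emph{equivariant}, meaning unchanged under $(G,\theta)\mapsto(GO,O^\top\theta)$. Also $\nu_G$ is a seminorm with $|h_G(\theta)-h_G(\theta')|\le\nu_G(\theta-\theta')$. For each fixed unit vector $\theta$,
\[
\E[h_G(\theta)\mid G\theta=z]=v(z),\qquad\E\nu_G(\theta)\le2L.
\]

\begin{claim}\label{cl:sample}
Let $H$ be an $N\times j$ Gaussian matrix and $\mu_H(B)=\Pr_{\theta\in S^{j-1}}[H\theta\in B]$. If $\gamma(B)\ge e^{-t}$ with $1\le t\le\sqrt j$, then $\E(\mu_H(B)/\gamma(B)-1)^2=O(t/\sqrt j)$.
\end{claim}

\begin{proof}
We have $\E\mu_H(B)=\gamma(B)$. For independent $\theta,\theta'$, the points $H\theta,H\theta'$ are $r$-correlated, where $r=\ip\theta{\theta'}$ is subgaussian with variance $1/j$. By (G3), $\E\mu_H(B)^2/\gamma(B)^2\le\E e^{2t|r|}=1+O(t/\sqrt j)$.
\end{proof}

\begin{claim}\label{cl:few}
For every $\omega$ there is a set $Y$ of at most $e^p$ vectors of length at most $L$ with $\E\dist(\nabla u(Z),Y)^2=O(L^{-4})$.
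\end{claim}

\begin{proof}
Let $\psi_G(\theta)\in[0,1]$ be equivariant, and put
\[
\psi_1(a_1)=\E[\psi_G(e_1)\mid a_1],\qquad\psi_2(a_1,a_2)=\E[\psi_G(e_1)\mid a_1,a_2].
\]
Fix $a_1$ and let $H=(a_2,\dots,a_m)$. Averaging over the rotations that fix $e_1$ gives, for any set $B$ of positive measure,
\[
\E[\psi_2\mid a_2\in B]-\psi_1=\E\big[\psi_G(e_1)\,(\mu_H(B)/\gamma(B)-1)\big].
\]
By Claim~\ref{cl:sample}, this is at most $\kappa=Cp\,m^{-1/4}$ in absolute value whenever $\gamma(B)\ge e^{-p^2}$. So each of the sets $\{a_2:\pm(\psi_2-\psi_1)>\kappa\}$ has measure less than $e^{-p^2}$, and
\begin{equation}\label{eq:lp}
\|\psi_2-\psi_1\|_{L^p}\le\kappa+2e^{-p}=O(L^{-31}).
\end{equation}

Let $\sin\phi=\sigma/p$ and $\theta_\pm=\cos\phi\,e_1\pm\sin\phi\,e_2$. Take $\psi_G=\min(1,2\sin\phi\,\nu_G)$. Then $|h_G(\theta_+)-h_G(\theta_-)|\le\psi_G(e_2)$ and $\E\psi_1\le4L\sigma/p\le4/p$. Condition on $(a_1,a_2)$ and apply \eqref{eq:lp} to each of the three terms, after a rotation in the plane of $e_1,e_2$. This gives
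\[
|v(\cos\phi\,a_1+\sin\phi\,a_2)-v(\cos\phi\,a_1-\sin\phi\,a_2)|\le\psi_1(a_2)+\mathcal E_0,\qquad\|\mathcal E_0\|_{L^p}=O(L^{-31}).
\]
Write $a_2=z$ and $\cos\phi\,a_1=\rho x+\sigma\sqrt{1-p^{-2}}\,a$, with $x,a,z$ independent Gaussians. Averaging over $a$ turns the difference on the left into $U_{1/p}q_x(z)-U_{1/p}q_x(-z)$. By \eqref{eq:grad}, its linear part in $z$ is $2\ip{\nabla u(x)}z/(pL)$. Its other Hermite components have odd degree at least $3$, and by (G3) their sum has $L^p$ norm $O(p^{-3/2})$. Therefore
\[
\ip{\nabla u(x)}z\le\frac{pL}2\,\psi_1(z)+\mathcal E(x,z),\qquad\|\mathcal E\|_{L^p}=O(1).
\]
Take $S=\lfloor e^p\rfloor$ independent Gaussian points $x_i$. Then
\[
\E\max_i\ip{\nabla u(x_i)}z\le2L+S^{1/p}\|\mathcal E\|_{L^p}=O(L).
\]
So with probability $1-O(L^{-6})$ the set $Y=\{\nabla u(x_i)\}$ has Gaussian width at most $L^7$.

Call $i$ \emph{new} if $\nabla u(x_i)$ is farther than $L^{-2}$ from all earlier gradients. By (G4), the expected number of new indices is at most $e^{O(L^{18})}+O(SL^{-6})=O(SL^{-6})$. The probability that $i$ is new is non-increasing in $i$. Hence a fresh gradient is farther than $L^{-2}$ from $Y$ with probability $O(L^{-6})$. All distances are at most $2L$, so some outcome of $Y$ satisfies the claim.
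\end{proof}

From now on $\omega$ is random.

\begin{claim}\label{cl:msg}
There are a random \emph{seed}, independent of $\omega$ and containing $G_k$, and a \emph{message} of $M$ codewords depending on $\omega$ and the seed, with the following property. The seed and the message determine functions $\tilde u,\tilde w$ on $S^{k-1}$ such that
\[
\E|\tilde u(\theta)-u(G_k\theta)|^2+\E|\tilde w(\theta)-\nabla u(G_k\theta)|^2=O(L^{-4}).
\]
\end{claim}

\begin{proof}
Fix $\omega$. Given $a_1$, the quantity $h_G(e_1)$ is symmetric in the other columns. Its centered conditional expectations on disjoint groups of $k$ columns are orthogonal. By Bessel's inequality, $\E[h_G(e_1)\mid G_{k+1}]-v(a_1)$ has mean square at most $2k/m$.

By equivariance the same holds with $e_1$ replaced by $\theta^+=\rho\theta+\sigma e_{k+1}$, for $\theta\in S^{k-1}$. Since $G\theta^+=\rho G_k\theta+\sigma a_{k+1}$, it follows from \eqref{eq:grad} and Bessel's inequality that
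\[
\E[h_G(\theta^+)\mid G_k]\quad\text{and}\quad L\E[a_{k+1}h_G(\theta^+)\mid G_k]
\]
approximate $u(G_k\theta)$ and $\nabla u(G_k\theta)$ with mean squared error at most $2L^2k/m$.

Estimate these two expectations by empirical means. The seed consists of $G_k$, of $M$ independent completions $G^{(i)}$ of $G_k$, and of $M$ independent orthogonal matrices $O^{(i)}$. The message lists the codewords $c_{G^{(i)}O^{(i)}}$. The estimates have variance at most $L^2N/M=L^{-4}$.
\end{proof}

\begin{claim}\label{cl:list}
The seed and the message determine a set $\Lambda$ of at most $e^p$ vectors of length at most $L$ with $\E\dist(\nabla u(Z),\Lambda)^2=O(L^{-4})$, where $Z$ is a fresh Gaussian point.
\end{claim}

\begin{proof}
Among such sets, let $\Lambda$ minimize $\E_\theta\dist(\tilde w(\theta),\Lambda)^2$. The set $Y$ of Claim~\ref{cl:few} is a candidate, so the minimum has expectation $O(L^{-4})$. Let $\pi(x)$ be the point of $Y$ nearest to $\nabla u(x)$. By the triangle inequality, $\E\dist(\pi(G_k\theta),\Lambda)^2=O(L^{-4})$.

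The fibers $B$ of $\pi$ do not depend on $G_k$. Those with $\gamma(B)<e^{-2p}$ have total measure at most $e^{-p}$, and Claim~\ref{cl:sample} applies to the rest. So $\E\sum_B|\mu_{G_k}(B)-\gamma(B)|=O(L^{-8})$. Since distances are at most $2L$, it follows that $\E\dist(\pi(Z),\Lambda)^2=O(L^{-4})$. Claim~\ref{cl:few} finishes the proof.
\end{proof}

\paragraph{Completing the proof.}
Use two independent seeds. The first message gives $\Lambda$. The second gives $\tilde u$, and $G_k$ now refers to the second seed. Let $\omega'$ be a conditionally independent copy of $\omega$ given both seeds and both messages. Let $u'$ be its function, and put $D=u-u'$. Then $u'$ has the same joint law with the seeds and messages as $u$. In particular $\E D(G_k\theta)^2=O(L^{-4})$.

It suffices to prove that $\E D(Z)^2=O(1/L)$. Indeed, the conditional mean of $u$ given the seeds and messages then has mean squared error $O(1/L)$. Fixing the seeds yields a codebook of size at most $|\calC|^{2M}$.

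Let $\Psi=D^2$ and $X=\cos\phi\,G_k\theta+\sin\phi\,Z$ for $0\le\phi\le\pi/2$. Put $\Sigma=G_k(I-\theta\theta^\top)G_k^\top/(k-1)$. Gaussian integration by parts gives $\E\ip{\nabla\Psi(X)}Z=\sin\phi\,\E\Delta\Psi(X)$. The spherical Laplacian of $\theta\mapsto\Psi(X)$ has mean zero, which gives $\E\ip{\nabla\Psi(X)}{G_k\theta}=\cos\phi\,\E\ip{\nabla^2\Psi(X)}\Sigma$. Hence
\begin{equation}\label{eq:interp}
\frac d{d\phi}\E\Psi(X)=2\sin\phi\cos\phi\,\E\Big[D\,\ip{\nabla^2D}{I-\Sigma}+\ip{\nabla D}{(I-\Sigma)\nabla D}\Big],
\end{equation}
with $D$ and its derivatives evaluated at $X$.

The point $X$ is standard Gaussian, and $\Sigma$ is distributed as an average of $k-1$ independent matrices $ZZ^\top$. Moreover $X$, $\Sigma$ and the pair $(u,\Lambda)$ are mutually independent, and the same is true with $u'$ in place of $u$. We never use independence from $(u,u')$ jointly.

For the first term of \eqref{eq:interp}, we have $|D|\le1$ and $\E|\ip{\nabla^2u(X)}{I-\Sigma}|=O(L^2/\sqrt k)$, and likewise for $u'$.

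For the second term, round $\nabla u(X)$ and $\nabla u'(X)$ to their nearest points in $\Lambda$. This writes $\nabla D=y+e$ with $y\in\Lambda-\Lambda$. Treating the two rounding errors separately, Claim~\ref{cl:list} and $\E\Sigma=I$ show that $\E|e|^2$ and $\E\ip e{\Sigma e}$ are $O(L^{-4})$. The chi-squared tail bound and a union bound over at most $e^{2p}$ vectors give
\[
\E\max_{y\in\Lambda-\Lambda}|\ip y{(I-\Sigma)y}|=O(L^2\sqrt{p/k}).
\]
In particular $\E\ip y{\Sigma y}=O(L^2)$. By Cauchy--Schwarz, $\E|\ip ye|$ and $\E|\ip y{\Sigma e}|$ are $O(1/L)$. So \eqref{eq:interp} is $O(1/L)$, and integrating over $\phi$ proves the lemma. \qed

\section{One-sided upper bound: Proof of Theorem~\ref{thm:1sub}}

The theorem of \cite{NNR20} states that if a convex body $K\subset\R^n$ has its centroid at the origin and $0<\eta<1/2$, then some polytope $P$ with $2^{O(n)}\eta^{-(n-1)/2}$ vertices satisfies $(1-\eta)K\subseteq P\subseteq K$.

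Let $R=\sqrt n+\sqrt{2\ln(4/\eps)}$ and $\eta=\eps/(4R)$. The centered ball $B$ of radius $R$ has $\gamma(B)\ge1-\eps/4$. Let $K\subseteq B$ be a convex body with Santal\'o point $z$, so that the polar of $K-z$ has its centroid at the origin. Applying the theorem to this polar gives a polytope $Q$ with $N=2^{O(n)}\eta^{-(n-1)/2}$ facets such that
\[
Q':=\mathrm{int}\big(z+(1-\eta)(Q-z)\big)\subseteq K\subseteq Q.
\]
The relative entropy of $\eta z+(1-\eta)Z$ with respect to $Z$ is at most $\frac12\eta^2(R^2+3n)\le2\eta^2R^2$. By Pinsker's inequality, $\gamma(Q\setminus Q')\le\eta R=\eps/4$. If $K$ has empty interior, let $Q$ be a hyperplane containing it and let $Q'=\emptyset$.

The tester rejects exactly when no convex set is consistent with the sample. Suppose that $S$ is $\eps$-far from convex. For a convex set $A$, let $K$ be the closure of $A\cap B$ and put
\[
E_A=\big((S\cap B)\setminus Q\big)\cup(Q'\setminus S).
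\]
Then $E_A\subseteq S\triangle A$ and $\gamma(E_A)\ge\gamma(S\triangle K)-\eps/2\ge\eps/2$. Each $E_A$ is a fixed Boolean combination of $S$, $B$ and $2N$ halfspaces, so these sets have VC dimension $d=O(nN\log N)$. By the $\eps$-net theorem \cite{BEHW89}, a sample of size $O((d/\eps)\log(1/\eps))$ meets all of them with probability at least $2/3$. In that case the tester rejects. The sample size is at most $2^{O(n)}(R/\eps)^{n/2+1}$. \qed

\section{Two-sided lower bound: Proof of Theorem~\ref{thm:2slb}}

\paragraph{The caps.}
Let $\mathrm{cap}(\tau)=\Pr_{\theta\in S^{n-1}}[\theta_1>\tau]$. By \cite[Lemma~2.1]{BGKKLS01}, for $\sqrt{2/n}\le\tau<1$,
\[
\frac{(1-\tau^2)^{(n-1)/2}}{6\tau\sqrt n}\le\mathrm{cap}(\tau)\le\frac{(1-\tau^2)^{(n-1)/2}}{2\tau\sqrt n}.
\]
Let $w=C\eps\le1/2$, $\tau^2=1/(1+w\sqrt n)$, $p=\mathrm{cap}(\tau)$ and $N=\lfloor1/p\rfloor$. Let $B$ be the centered ball of radius $\sqrt n$. For independent uniform unit vectors $\theta_1,\dots,\theta_N$, put $H_i=\{x\in B:\ip x{\theta_i}>\tau\sqrt n\}$. Each cap has $\gamma(H_i)\le p$.

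The shell $n/(1+w/\sqrt n)\le|x|^2\le n$ has measure $\Omega(w)$. For $x$ in it, $\tau'=\tau\sqrt n/|x|$ satisfies $\tau\le\tau'\le2\tau$ and $1-\tau'^2\ge(1-\tau^2)(1-1/n)$. So $p/10\le\Pr[x\in H_i]\le p$, and $x$ lies in exactly one cap with probability at least $1/80$. For large $C$ we may therefore fix the caps so that the points in exactly one cap have measure at least $6\eps$.

\paragraph{The distributions.}
A \emph{yes} set is obtained from $B$ by deleting each cap independently with probability $1/2$. It is convex, and it contains $x$ with probability $\pi(x)=1_B(x)\,2^{-|\{i:x\in H_i\}|}$.

For a \emph{no} set, partition $\R^n$ into finitely many cells of measure at most $\kappa$, on each of which $\pi$ is constant. Include each cell independently with probability $\pi$. The distance from this random set to any fixed set has mean at least $3\eps$ and variance at most $\kappa$. Convex sets have a finite $\eps$-cover \cite{CFSS17}. So by Chebyshev's inequality and a union bound, the no set is $\eps$-far from convex with probability tending to $1$ as $\kappa\to0$.

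\paragraph{The distributions are close.}
Draw $q$ points. If no two share a cap, their yes labels are independent with means $\pi(x)$. If no two share a cell, the same is true of their no labels. So the two labeled samples have total variation distance at most $q^2(Np^2+\kappa)\le q^2(p+\kappa)$. Letting $\kappa\to0$, a tester needs $q^2p\ge1/3$. Finally $1/p\ge(1-\tau^2)^{-(n-1)/2}=(1+1/(w\sqrt n))^{(n-1)/2}$. \qed

\section{One-sided lower bound: Proof of Theorem~\ref{thm:1slb}}

Write $x=(x_1,\bar x)$ with $\bar x\in\R^m$ and $m=n-1$. Let $\kappa=C\eps\sqrt m\le\sqrt m$, and define
\[
Q(x)=|\bar x|^2-\kappa x_1^2-m,\qquad S=\{x:|x_1|\le1,\ Q(x)\le0\}.
\]
With probability $\Omega(\kappa/\sqrt m)$ we have $|\bar x|^2-m\in[\kappa/9,4\kappa/9]$. For such $\bar x$, the section of $S$ in the first coordinate contains $[-1,-2/3]$ and $[2/3,1]$ but misses $(-1/3,1/3)$. An interval must be wrong on the whole of one of these three. So $S$ is $\eps$-far from convex when $C$ is large.

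A one-sided tester can reject only if a negative sample $y$ is a convex combination $\sum_i\lambda_ix^i$ of positive samples. Then $|y_1|\le1$, so $Q(y)>0\ge\sum_i\lambda_iQ(x^i)$. This implies
\[
\sum_i\lambda_i|\bar x^i-\bar y|^2<\kappa\sum_i\lambda_i(x_1^i-y_1)^2\le\kappa\sum_i\lambda_i(x_1^i-x_1^j)^2\le4\kappa(1-\lambda_j)\quad\text{for every }j.
\]
So for every $j$ there is an $i\ne j$ with $|\bar x^i-\bar y|<2\sqrt\kappa$. In particular there are two such indices.

A ball of radius $2\sqrt\kappa$ in $\R^m$ has Gaussian measure at most $(4e\kappa/m)^{m/2}$. With $q$ samples, the rejection probability is thus at most $q^3(4e\kappa/m)^m$. It must be at least $2/3$, and the theorem follows. \qed

\section{Two-sided upper bound: Proof of Theorem~\ref{thm:2sub}}

If $\eps<4/\sqrt n$, the tester of Theorem~\ref{thm:1sub} already meets the bound. Otherwise let $\calC$ be the $(\eps/4)$-cover from Theorem~\ref{thm:cover}. Draw $O(\ln(2|\calC|)/\eps)$ samples, and accept if some member of $\calC$ mislabels at most an $\eps/2$ fraction of them.

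If $S$ is convex, some member has true error at most $\eps/4$, and the tester accepts with probability at least $2/3$ by a Chernoff bound. If $S$ is $\eps$-far from convex, every member has true error at least $\eps$. The tester then rejects with probability at least $2/3$ by a Chernoff bound and a union bound. \qed

\medskip
For $\eps\ge4/\sqrt n$, a sample of size $O(\ln(2|\calC|)/\eps^2)$ estimates the errors of all members of $\calC$ to within $\eps/4$. So the bound of Theorem~\ref{thm:2sub} also holds for proper agnostic learning of convex sets, and for estimating the distance to convexity to within $\eps$. For small constant $\eps$ this matches the learning lower bound of \cite{KOS08}.

\begin{thebibliography}{BGKKLS01}
\small
\bibitem[Bal93]{Bal93} K.~Ball. The reverse isoperimetric problem for Gaussian measure. \emph{Discrete Comput. Geom.} 10, 1993.
\bibitem[BBH24]{BBH24} H.~Black, E.~Blais, N.~Harms. Testing and learning convex sets in the ternary hypercube. \emph{ITCS}, 2024.
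\bibitem[BEHW89]{BEHW89} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, M.~Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM} 36, 1989.
\bibitem[BGKKLS01]{BGKKLS01} A.~Brieden, P.~Gritzmann, R.~Kannan, V.~Klee, L.~Lov\'asz, M.~Simonovits. Deterministic and randomized polynomial-time approximation of radii. \emph{Mathematika} 48, 2001.
\bibitem[BL76]{BL76} H.~Brascamp, E.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
\bibitem[CDNSW25]{CDNSW25} X.~Chen, A.~De, S.~Nadimpalli, R.~Servedio, E.~Waingarten. Lower bounds for convexity testing. \emph{SODA}, 2025.
\bibitem[CFSS17]{CFSS17} X.~Chen, A.~Freilich, R.~Servedio, T.~Sun. Sample-based high-dimensional convexity testing. arXiv:1706.09362, 2017.
\bibitem[DNOS26]{DNOS26} A.~De, S.~Nadimpalli, R.~O'Donnell, R.~Servedio. Sparsifying suprema of Gaussian processes. 2026.
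\bibitem[DNS24]{DNS24} A.~De, S.~Nadimpalli, R.~Servedio. Gaussian approximation of convex sets by intersections of halfspaces. \emph{FOCS}, 2024.
\bibitem[Ehr83]{Ehr83} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 1983.
\bibitem[FK99]{FK99} A.~Frieze, R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.
\bibitem[HMS26]{HMS26} R.~Holzman, S.~Moran, A.~Shlimovich. Uniform laws of large numbers in product spaces. arXiv:2603.24493, 2026.
\bibitem[HY22]{HY22} N.~Harms, Y.~Yoshida. Downsampling for testing and learning in product distributions. \emph{ICALP}, 2022.
\bibitem[KKLMS20]{KKLMS20} E.~Kelman, G.~Kindler, N.~Lifshitz, D.~Minzer, M.~Safra. Towards a proof of the Fourier entropy conjecture? \emph{FOCS}, 2020.
\bibitem[KOS08]{KOS08} A.~Klivans, R.~O'Donnell, R.~Servedio. Learning geometric concepts via Gaussian surface area. \emph{FOCS}, 2008.
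\bibitem[KR11]{KR11} B.~Klartag, O.~Regev. Quantum one-way communication can be exponentially stronger than classical communication. \emph{STOC}, 2011.
\bibitem[LT91]{LT91} M.~Ledoux, M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[Nad26]{Nad26} S.~Nadimpalli. Optimal sparsification of Gaussian processes. arXiv:2606.19763, 2026.
\bibitem[Naz03]{Naz03} F.~Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807, 2003.
\bibitem[NNR20]{NNR20} M.~Nasz\'odi, F.~Nazarov, D.~Ryabogin. Fine approximation of convex bodies by polytopes. \emph{Amer. J. Math.} 142, 2020.
\bibitem[OD14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[PSW26]{PSW26} L.~Pesenti, L.~Slot, M.~Wiedmer. Agnostic learning in (almost) optimal time via Gaussian surface area. arXiv:2603.06027, 2026.
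\end{thebibliography}

\appendix
\section{Proofs of Lemmas~\ref{lem:sep}, \ref{lem:low}, \ref{lem:narrow} and \ref{lem:stable}}\label{ap}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We may assume that $\gamma(K\setminus K')\ge\eps/2$. Let $K_h$ be the set of points within distance $h$ of $K$, and let $p_h=\gamma(K_h)\ge\eps/2$. We first show that
\begin{equation}\label{eq:gsa}
(\sqrt{p_h}-\sqrt{p_0})^2=O\big(h^2\sqrt n\ln(1/\eps)\big).
\end{equation}
This follows Nazarov's proof \cite{Naz03} of Ball's surface area bound \cite{Bal93}, keeping track of the volume.

Let $\Gamma=dp_h/dh=\int_{\partial K_h}\varphi$, let $\mathsf n$ be the outer unit normal, and let $b=\dist(0,K_h)\le\sqrt{2\ln(1/p_h)}$. On $\partial K_h$ the weight $w=1+b+\ip x{\mathsf n}$ is at least $1$. The outer normal map is injective with Jacobian at least $1$. Integrating along normal segments of length $1/w$ therefore gives $\int_{\partial K_h}\varphi/w\le e^{3/2}$. By the divergence theorem,
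\[
\int_{\partial K_h}\ip x{\mathsf n}\varphi=\int_{K_h}(n-|x|^2)\,d\gamma\le2p_h\sqrt{n\ln(1/p_h)},
\]
where the inequality follows from $\E e^{\lambda(n-|Z|^2)}\le e^{n\lambda^2}$ for $\lambda\ge0$ and Jensen's inequality. By Cauchy--Schwarz,
\[
\Gamma^2\le e^{3/2}\Big((1+b)\Gamma+2p_h\sqrt{n\ln(1/p_h)}\Big).
\]
Since $p_h\sqrt n\ge1/2$, we get $\Gamma^2=O(p_h\sqrt n\ln(1/\eps))$, which proves \eqref{eq:gsa}.

Let $V=\Phi^{-1}(g_{K,s})$ and $J(t)=\gamma(V\ge t)$. By (G1) $V$ is concave, so $J$ is log-concave. A separating halfspace shows that $V(x)\le-\dist(x,K)/\sqrt s$ for $x\notin K$. Hence $\{V\ge-t\}\subseteq K_{t\sqrt s}$ for $t\ge0$.

Put $\eta=\eps/100$, $q=J(\eta)$ and $\Delta=p_0-q\in[0,p_0]$. For $t\ge0$ let $A=J(\eta-t)$ and $P=p_{t\sqrt s}$, so that $q\le A\le P$. By log-concavity, and because $(A-q)^2/A$ increases with $A\ge q$,
\[
J(\eta+t)+J(\eta-t)-2q\le\frac{(A-q)^2}A\le\frac{(\Delta+P-p_0)^2}P\le\frac32\Delta+12(\sqrt P-\sqrt{p_0})^2.
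\]
(If $A=0$, the left side vanishes.) For a standard Gaussian $t$ we have $\E J(t)=\E g_{K,s}=\beta_K(1+s)\ge p_0-s\sqrt{2n}$, and $\E J(\eta+t)\ge\E J(t)-\eta$. Averaging the display over $|t|$ and using \eqref{eq:gsa} gives
\[
\Delta-s\sqrt{2n}-\eta\le\tfrac34\Delta+O\big(s\sqrt n\ln(1/\eps)\big).
\]
So $\Delta\le\eps/4$, and $\{V\ge\eta\}\setminus K'$ has measure at least $\eps/4$. On this set $g_{K,s}\ge1/2+\eta/3$ and $g_{K',s}\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
We have $g=U_\rho1_{\rho K}$ with $\rho^2=T/(T+1)$. So for every integer $D\ge1$, the Hermite weight of $g$ above degree $D$ is at most $\rho^{2D}\le e^{-D/(2T)}$. Polynomials of degree at most $D$ form a space of dimension at most $(N+1)^D$. Its unit ball has an $e^{-D/(4T)}$-net $\calC$ with $\ln|\calC|\le(N+1)^D(D+\ln3)\le e^{CD\ln T}$. Hence $d_g(CD\ln T)\le2e^{-D/(2T)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
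Write $g=\Phi(-F)$ as in (G1), and let $\bar F=\E_ZF(Z)$. By convexity,
\[
\xi(z):=\ip z{\nabla F(z)}-F(z)+\bar F\ge\bar F-F(0)\ge0.
\]
Differentiating $\E g(rZ)=\beta_K(r^2+1/T)$ at $r=1$ gives $\E[\varphi(F)\ip Z{\nabla F}]\le2T$. By (G2), $\E|F-\bar F|\le\sqrt T$. So $\E[\varphi(F)\xi]\le3T$.

Let $W=T^{26}$ and $B=\sqrt{32\ln T}$, so that $\Phi(-B/2)\le T^{-4}$. Call $z$ \emph{bad} if $|F(z)|<B$ and $\xi(z)>W$. The measure $b$ of the bad set satisfies $\E b\le3T/(W\varphi(B))=O(T^{-9})$.

Let $\tilde F\le F$ be the supremum of the tangent planes of $F$ at the points where $\xi\le W$, with $\tilde F=-\infty$ if there are none. The slope $y$ of each such plane satisfies $\ip yx\le F(x)-\bar F+W$ for all $x$. So $\nu(x)=\sup_y|\ip yx|$ has $\E\nu(Z)\le2(W+\sqrt T)$, and $\tilde g=\Phi(-\tilde F)$ is $T^{27}$-narrow.

The convex set $A=\{\tilde F\le B/2\}$ contains $\{F\le B/2\}$, and its points with $B/2<F<B$ are bad. Applying (G2) on $A$ to $F$ clipped to $[B/2,B]$ gives
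\[
\gamma(F\le B/2)\cdot\gamma(A\cap\{F\ge B\})\le Tb.
\]
If the first factor is at most $\sqrt{Tb}$, then $\|g\|^2\le\sqrt{Tb}+T^{-4}$, and we approximate $g$ by $0$. Otherwise the second factor is at most $\sqrt{Tb}$. Outside $A\cap\{F\ge B\}$ and the bad set we have $|g-\tilde g|\le T^{-4}$. In both cases the squared distance is at most $b+\sqrt{Tb}+T^{-4}$, which has expectation $O(T^{-4})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
We show that both partial derivatives of $g_{K,s}(rZ)$ have expected absolute value $O(T)$ throughout the stated range. Since $\E g_{K,s}(rZ)=\beta_K(r^2+s)$, their means are $O(T)$. So it suffices to bound their positive parts.

Write $g_{K,s}=\Phi(-F)$. The heat equation and the convexity of $F$ give
\[
\partial_sg_{K,s}=\tfrac12\Delta g_{K,s}\le\tfrac12F\varphi(F)|\nabla F|^2\le1/s\le2T.
\]
Also $\partial_rg_{K,s}(rz)=-\varphi(F(rz))\ip z{\nabla F(rz)}$, and $r\ip z{\nabla F(rz)}\ge F(rz)-\E_ZF(rZ)$ by convexity. By (G2), the positive part of this derivative has mean at most $s^{-1/2}\le2T$.
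\end{proof}

\end{document}
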